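\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{definition}{Definition}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\xx}{\mathbf x}
\newcommand{\yy}{\mathbf y}
\newcommand{\zz}{\mathbf z}
\newcommand{\ww}{\mathbf w}
\newcommand{\vv}{\mathbf v}
\newcommand{\ee}{\mathbf e}
\newcommand{\ba}{\mathbf a}

\title[Distinct distances and isosceles triangles in the grid]{On distinct
distances and isosceles triangles in subsets of the integer grid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{distinct distances, Erd\H{o}s--Guy conjecture, perpendicular
bisectors, isosceles triangles, finite fields, expander mixing lemma}

\begin{document}

\begin{abstract}
We construct $(1/2-o(1))N^{d/(d+1)}$ points of the grid $\{0,\dots,N-1\}^d$
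whose mutual distances are all different. For every $d\geq 3$ this disproves a
1970 conjecture of Erd\H{o}s and Guy, and improves the lower bound
$N^{2/3}(\log N)^{1/3}$ of Lefmann and Thiele by a power of $N$.

The proof passes to a modular configuration whose perpendicular bisectors are
all parallel. For $d\geq3$, the same idea gives
$N^{2-1/\lceil d/2\rceil-o(1)}$ grid points with no isosceles triangle. It also
determines the order of the largest subset with distinct distances in any large
subset of $\F_q^d$, where $q$ is prime.
\end{abstract}

\maketitle

\section{Introduction}

The integer grid repeats its distances very often, and one may ask how many of
its points can be kept if no distance is allowed to occur twice. Write
$[N]=\{0,1,\dots,N-1\}$, and let $g_d(N)$ be the largest size of a subset of
$[N]^d$ in which different pairs of points are at different distances. On the
line this is Sidon's problem, and $g_1(N)$ has order $N^{1/2}$ \cite{ET}. In
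general, a squared distance is a positive integer no larger than $d(N-1)^2$, so
that
\begin{equation}\label{trivial}
g_d(N)\leq \sqrt{2d}\,(N-1)+1.
\end{equation}

The problem for $d\geq2$ was raised by Erd\H{o}s and Guy \cite{EG}; see also
\cite[Problem F2]{Guy}. They proved that $g_d(N)>N^{2/3-\varepsilon}$ for large
$N$. On heuristic grounds they conjectured that
$g_2(N)\ll N^{2/3}(\log N)^{1/6}$, and that
\begin{equation}\label{conjecture}
g_d(N)\ll d^{2/3}N^{2/3}(\log N)^{1/3}\qquad (d\geq3),
\end{equation}
while cautioning that the heuristic gives the wrong answer on the line. Lefmann
and Thiele \cite{LT} later showed by probabilistic methods that
$g_2(N)\gg N^{2/3}$, and that $g_d(N)\gg_d N^{2/3}(\log N)^{1/3}$ for $d\geq3$.
The second bound has exactly the conjectured order in $N$, and to our knowledge
it has not been improved. Our main result shows that \eqref{conjecture} fails in
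every dimension for which it was proposed:

\begin{thm}\label{main1}
For each fixed $d\geq2$,
$$g_d(N)\geq\left(\tfrac12-o(1)\right)N^{d/(d+1)}.$$
\end{thm}

The construction is explicit. Its exponent is $3/4$ when $d=3$, and tends to $1$
as $d$ grows. Hence the exponent in \eqref{trivial} is the smallest one which is
valid in all dimensions. We do not determine the true exponent for any fixed
$d\geq2$, and the planar conjecture of Erd\H{o}s and Guy remains open. In the
plane, the best upper bound known to us is $N\exp(-c\log N/\log\log N)$, due to
Croot et al.\ \cite{CMPSY}.

A weaker demand is that the distances measured from each single point be
different. Let $h_d(N)$ be the largest size of a subset of $[N]^d$ with no
isosceles triangle, where three equally spaced collinear points count as such a
triangle. Counting the distances from one point gives $h_d(N)\leq d(N-1)^2+1$.

\begin{thm}\label{main2}
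There is an absolute constant $C$ such that, for all $d\geq3$ and $N\geq4$,
$$h_d(N)\geq N^{2-1/\lceil d/2\rceil}\exp\left(-C\sqrt{\log N}\right).$$
\end{thm}

For comparison, the bound $h_2(N)\gg N$ was obtained recently by Song
\cite{Song} and by Korsky \cite{Korsky}, and we know of no earlier lower bound
with exponent greater than $1$ in any fixed dimension. Theorem \ref{main2} gives
the exponent $3/2$ when $d=3$. Once again, the exponent approaches that of the
trivial upper bound as $d$ grows.

Both proofs can be phrased in the language of Hanson, Lund and Roche-Newton \cite{HLR},
who control equal distances through perpendicular bisectors. Let
$\|\xx\|=\xx\cdot\xx$, and let
$$B(\xx,\yy)=\{\zz:\|\zz-\xx\|=\|\zz-\yy\|\}.$$
An isosceles triangle is an incidence between a point and a bisector. Moreover,
away from isotropic lines, $B(\xx,\zz)=B(\yy,\ww)$ implies that
$\|\xx-\yy\|=\|\zz-\ww\|$. In \cite{HLR} the number of such quadruples, the
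\emph{bisector energy}, is bounded in $\F_q^2$ by a spectral argument, and it is
observed that parallel lines and isotropic lines make this energy large.

Our configurations are similarly degenerate. On a suitable union of parallel
isotropic flats, \emph{every} repeated distance comes from a repeated bisector.
Repeated bisectors can then be eliminated algebraically. The following theorem,
which is proved by a spectral argument, says that the configurations we need
occur in every large set.

\begin{thm}\label{ladderthm}
Let $q$ be an odd prime, let $d\geq3$ be odd, and let $P\subset\F_q^d$ satisfy
$|P|\geq q^{(d+1)/2}$. For every $S\subset\F_q$ there are a subset $S'\subset S$
with $|S'|\geq|S|/3$, an element $\lambda\in\F_q^*$, and points $\xx_s\in P$ for
$s\in S'$, such that
$$\|\xx_s-\xx_t\|=\lambda(s-t)^2\qquad\text{for all }s,t\in S'.$$
\end{thm}

This has a consequence for the finite field version of the problem. Phuong, Pham
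and Vinh \cite{PPV} showed that, in a sufficiently large subset of $\F_q^d$, the
largest subset with distinct distances has size of order between $q^{1/3}$ and
$q^{1/2}$. We close this gap for prime $q$ and $d\geq3$.

\begin{corollary}\label{ffcor}
Let $q$ be an odd prime, let $d\geq3$, and let $P\subset\F_q^d$ satisfy
$|P|\geq q^{\lfloor d/2\rfloor+1}$. Then the largest subset of $P$ with distinct
distances has size of order $q^{1/2}$.
\end{corollary}

For odd $d$, the hypothesis on $|P|$ in these two statements is best possible up
to a constant. Take a subspace $V$ of dimension $(d-1)/2$ on which $\|\cdot\|$
vanishes, and a vector $\ee\notin V$ orthogonal to it. For $1\leq L\leq q$, the
set $V+\{0,\ee,\dots,(L-1)\ee\}$ has $Lq^{(d-1)/2}$ points and determines at most
$L$ distances. Both conclusions therefore fail when $L=o(q)$.

Examples of this kind are due to Hart, Iosevich, Koh and Rudnev \cite{HIKR}, who
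used them to show that the exponent $(d+1)/2$ is sharp in the finite field
distance problem. The closest earlier result to Theorem \ref{ladderthm} is the
extraction theorem of Pham, Shen and Xue \cite{PSX}, which finds a large planar
configuration inside a set in even dimension. Our proof of Theorem
\ref{ladderthm} adapts their averaging over isotropic subspaces to odd
dimension.

The parity of $d$ matters here, because the argument calls for an isotropic
subspace of dimension $(d-1)/2$. To obtain Theorem \ref{main1} in all dimensions
we work modulo $p^2$, where the multiples of $p$ can play the part of such a
subspace.

Section \ref{prelims} collects the tools we need: subsection \ref{geometry}
describes the bisectors of our configurations, and subsection \ref{spectral}
contains the spectral estimate. The elementary proofs of these facts are placed
in two appendices. Theorem \ref{ladderthm}, Corollary \ref{ffcor} and Theorem
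\ref{main1} are proved in section \ref{distinct}, and Theorem \ref{main2} in
section \ref{isosceles}.

\subsubsection*{Notation}
We write $U\ll V$, or $V\gg U$, if $|U|\leq cV$ for an absolute constant $c$. A
subscript indicates a parameter on which $c$ may depend. We refer to
$\|\xx-\yy\|$ as the distance between $\xx$ and $\yy$. Over the integers it is
the square of the Euclidean distance, which makes no difference to our problems.

\section{Preliminaries}\label{prelims}

\subsection{Results from Modular Geometry}\label{geometry}

Throughout this subsection $p$ is an odd prime, and $m$ is either $p$ or $p^2$.
Distances and bisectors are computed modulo $m$. Proofs are given in Appendix
\ref{appA}.

\begin{definition}[Ladders]
Let $S\subset\Z/m\Z$. A family of points $(\xx_s)_{s\in S}$ in $\Z^d$, or in
$(\Z/m\Z)^d$, is a \emph{ladder modulo $m$} if there is a unit
$\lambda\in\Z/m\Z$ such that
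$$\|\xx_s-\xx_t\|\equiv\lambda(s-t)^2\pmod m\qquad\text{for all }s,t\in S.$$
The set $S$, and the ladder, are \emph{separated} if distinct elements of $S$
are distinct modulo $p$.
\end{definition}

Every ladder modulo $p$ is separated. The points of a separated ladder are
distinct, since the distances between them are units. Our first lemma says that
the bisectors of such a ladder behave like a single family of parallel
hyperplanes.

\begin{lemma}\label{bisectors}
Let $(\xx_s)_{s\in S}$ be a separated ladder, and let $s,t,u\in S$ with
$s\neq t$. Then $\xx_u\in B(\xx_s,\xx_t)$ if and only if $2u=s+t$.
\end{lemma}

We may therefore label the bisector of $\xx_s$ and $\xx_t$ by $s+t$. The
quadruples counted by the bisector energy then become
$$Q(S):=\{(s,t,u,v)\in S^4:s+u=t+v\}.$$
An element of $Q(S)$ is \emph{trivial} if $(s,u)=(t,v)$ or $(s,u)=(v,t)$. Thus
$Q(S)$ has only trivial elements precisely when $S$ is a Sidon set. The next
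lemma is a converse, valid on ladders, of the principle from \cite{HLR} that
equal bisectors give equal distances.

\begin{lemma}\label{converse}
Let $(\xx_s)_{s\in S}$ be a separated ladder. If $s\neq t$ and
$\|\xx_s-\xx_t\|\equiv\|\xx_u-\xx_v\|\pmod m$, then $(s,t,u,v)\in Q(S)$ or
$(s,t,v,u)\in Q(S)$. Consequently, if every element of $Q(S)$ is trivial, then
different pairs of points of the ladder have different distances modulo $m$.
\end{lemma}

The index sets we use are a variant of those of Erd\H{o}s and Tur\'an \cite{ET}.

\begin{lemma}\label{sidon}
\begin{enumerate}
\item The set $S=\{t+pt^2:0\leq t\leq(p-1)/2\}\subset\Z/p^2\Z$ is separated, has
$(p+1)/2$ elements, and every element of $Q(S)$ is trivial.
\item For each odd prime $q$ there is a set $S\subset\F_q$ with $|S|\gg q^{1/2}$
such that every element of $Q(S)$ is trivial.
\end{enumerate}
\end{lemma}

\subsection{Isotropic Vectors and the Expander Mixing Lemma}\label{spectral}

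In this subsection $q$ is an odd prime and $d=2k+1\geq3$. A vector
$\vv\in\F_q^d$ is \emph{isotropic} if $\|\vv\|=0$. A subspace is \emph{totally
isotropic} if all of its vectors are isotropic, or equivalently if any two of
them are orthogonal. The following facts are standard; see Appendix \ref{appA}.

\begin{lemma}\label{witt}
There is a totally isotropic subspace of $\F_q^d$ of dimension $k$. For any such
subspace $V$ there is a vector $\ee$, orthogonal to $V$, with $\|\ee\|\neq0$.
The orthogonal group of $\F_q^d$ acts transitively on the non-zero isotropic
vectors.
\end{lemma}

We use the expander mixing lemma \cite{AC} in the form below; see also
\cite[Appendix B]{HLR}.

\begin{lemma}[Expander Mixing Lemma]\label{mixing}
Let $A$ be a symmetric $n\times n$ matrix of zeros and ones, all of whose row
sums equal $\delta$. Suppose that its eigenvalues on the orthogonal complement of
the constant vector have absolute value at most $\mu$. Then, for every set $P$ of
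indices,
$$\sum_{x,y\in P}A_{xy}\leq\frac{\delta|P|^2}{n}+\mu|P|.$$
\end{lemma}

It will be applied to the graph joining points at distance zero. The eigenvalues
of this graph are well known, and are computed in Appendix \ref{appB}.

\begin{lemma}\label{eigenvalues}
There are exactly $q^{2k}$ isotropic vectors in $\F_q^d$, including zero. Let
$A_{\xx\yy}=1$ if $\|\xx-\yy\|=0$, and $A_{\xx\yy}=0$ otherwise. Then $A$
satisfies the hypotheses of Lemma \ref{mixing} with $n=q^{2k+1}$,
$\delta=q^{2k}$ and $\mu=q^k$.
\end{lemma}

\section{Subsets with distinct distances}\label{distinct}

We now construct ladders, first inside an arbitrary large subset of $\F_q^d$ and
then inside the grid. In each case, restricting the ladder to one of the index
sets of Lemma \ref{sidon} removes all repeated bisectors, and with them all
repeated distances.

\subsection*{Ladders over a Prime Field}

The main step is to find a totally isotropic subspace for which $P$ meets a
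positive proportion of the cosets.

\begin{prop}\label{cosets}
Let $q$ be an odd prime, let $d=2k+1\geq3$, and let $P\subset\F_q^d$ satisfy
$|P|\geq q^{k+1}$. There is a totally isotropic subspace $V$ of dimension $k$
such that $P$ meets at least one third of the cosets of $V$.
\end{prop}

\begin{proof}
By Lemmas \ref{mixing} and \ref{eigenvalues}, the number $Z$ of ordered pairs of
points of $P$ at distance zero satisfies
$$Z\leq\frac{|P|^2}{q}+q^k|P|.$$
Fix a totally isotropic subspace of dimension $k$, and let $V$ be its image under
a uniformly random orthogonal map. By Lemma \ref{witt}, all $q^{2k}-1$ non-zero
isotropic vectors are equally likely to belong to $V$. Each of them does so with
probability
$$\frac{q^k-1}{q^{2k}-1}<q^{-k}.$$
A vector which is not isotropic never belongs to $V$. Let $C(V)$ be the number of
pairs $(\xx,\yy)\in P^2$ with $\xx-\yy\in V$. Its expectation is at most
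$$|P|+q^{-k}Z\leq2|P|+\frac{|P|^2}{q^{k+1}}\leq\frac{3|P|^2}{q^{k+1}}.$$
Choose $V$ for which $C(V)$ obeys this bound.

Now $C(V)$ is the sum of $|P\cap W|^2$ over the cosets $W$ of $V$. By
Cauchy--Schwarz, the number of cosets which meet $P$ is at least
$|P|^2/C(V)\geq q^{k+1}/3$. There are $q^{d-k}=q^{k+1}$ cosets in all.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ladderthm}]
Take $V$ from Proposition \ref{cosets}, and take $\ee$ from Lemma \ref{witt}. Let
$\zz\in\F_q^d$ be uniformly random. For each fixed $s\in S$, the coset
$\zz+s\ee+V$ is uniformly distributed among the cosets of $V$, and so it meets
$P$ with probability at least $1/3$. Hence, for some $\zz$, the set
$$S':=\{s\in S:(\zz+s\ee+V)\cap P\neq\emptyset\}$$
has at least $|S|/3$ elements.

For $s\in S'$, pick a point $\xx_s\in(\zz+s\ee+V)\cap P$. Given $s,t\in S'$, we
have $\xx_s-\xx_t=(s-t)\ee+\vv$ for some $\vv\in V$. Since
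$\|\vv\|=\ee\cdot\vv=0$, it follows that
$$\|\xx_s-\xx_t\|=\|\ee\|(s-t)^2,$$
and we take $\lambda=\|\ee\|$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ffcor}]
A set of $n$ points with distinct distances satisfies $\binom n2\leq q$, which
gives the upper bound.

For the lower bound, suppose first that $d$ is odd. Apply Theorem
\ref{ladderthm} to the set $S$ of Lemma \ref{sidon}(2). We obtain a ladder in $P$
with $\gg q^{1/2}$ points, whose distances are distinct by Lemma \ref{converse}.
If $d$ is even, then some hyperplane $x_d=c$ contains at least $q^{d/2}$ points
of $P$. This hyperplane is isometric to $\F_q^{d-1}$, and the odd case applies to
it.
\end{proof}

For odd $d$, the corollary already disproves \eqref{conjecture}, and does so for
arbitrary large subsets of the grid. Indeed, let $N\geq3$, and let
$P\subset[N]^d$ have at least $(2N)^{(d+1)/2}$ points. Choose a prime $q$ between
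$\frac12|P|^{2/(d+1)}$ and $|P|^{2/(d+1)}$. Then $q\geq N$, so reduction modulo
$q$ is injective on $P$. Corollary \ref{ffcor} gives $\gg|P|^{1/(d+1)}$ points of
$P$ with distinct distances.

\subsection*{Ladders Modulo the Square of a Prime}

For the full grid there is a direct construction, which works in every dimension.
If two points lie on a given line modulo $p$, then the component of their
difference normal to that line is a multiple of $p$. It therefore contributes
nothing to their distance modulo $p^2$. Only the component along the line has to
be prescribed modulo $p^2$, and the cost of prescribing it can be shared among
all $d$ coordinates.

\begin{prop}\label{squareladder}
Let $d,K\geq2$ be integers, and put $\ee=(1,K,\dots,K^{d-1})$. Let $p\leq K^d$ be
an odd prime which does not divide $\|\ee\|$. Then $[pK]^d$ contains a ladder
modulo $p^2$ indexed by the whole of $\Z/p^2\Z$.
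\end{prop}

\begin{proof}
Let $s\in\Z/p^2\Z$, and let $\ba_s\in[p]^d$ be the vector with
$\ba_s\equiv s\ee\pmod p$. Then $\ee\cdot\ba_s\equiv s\|\ee\|\pmod p$, so there
is an $r_s\in[p]$ such that
$$\ee\cdot\ba_s+pr_s\equiv s\|\ee\|\pmod{p^2}.$$
As $r_s<K^d$, the digits of $r_s$ in base $K$ form a vector $\zz_s\in[K]^d$ with
$\ee\cdot\zz_s=r_s$. Define
$$\xx_s:=\ba_s+p\zz_s.$$
The coordinates of $\xx_s$ lie between $0$ and $(p-1)+p(K-1)=pK-1$, and
\begin{equation}\label{twoconditions}
\xx_s\equiv s\ee\pmod p,\qquad\ee\cdot\xx_s\equiv s\|\ee\|\pmod{p^2}.
\end{equation}

Fix $s$ and $t$, and write $\yy=\xx_s-\xx_t$. By the first congruence in
\eqref{twoconditions}, each of the integers $e_iy_j-e_jy_i$ is divisible by $p$.
Lagrange's identity gives
$$\|\ee\|\,\|\yy\|-(\ee\cdot\yy)^2=\sum_{i<j}(e_iy_j-e_jy_i)^2\equiv0\pmod{p^2}.$$
By the second congruence in \eqref{twoconditions}, we have
$\ee\cdot\yy\equiv(s-t)\|\ee\|\pmod{p^2}$. Substituting this and cancelling the
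unit $\|\ee\|$, we find that
$$\|\xx_s-\xx_t\|\equiv\|\ee\|(s-t)^2\pmod{p^2}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $N$ be large, put $K=\lfloor N^{1/(d+1)}\rfloor$, and let $\ee$ be as in
Proposition \ref{squareladder}. Then
$$\|\ee\|=\frac{K^{2d}-1}{K^2-1}<2K^{2d-2}.$$
By the prime number theorem, the two largest primes not exceeding $K^d$ are both
$(1-o(1))K^d$. Their product is greater than $\|\ee\|$, so one of them, say $p$,
does not divide $\|\ee\|$. Since $pK\leq K^{d+1}\leq N$, Proposition
\ref{squareladder} gives a ladder modulo $p^2$ in $[N]^d$.

Keep only the points whose indices belong to the set $S$ of Lemma
\ref{sidon}(1). They form a separated ladder, and every element of $Q(S)$ is
trivial. By Lemma \ref{converse} their distances are distinct modulo $p^2$, and
so they are distinct as integers. Therefore
$$g_d(N)\geq\frac{p+1}{2}=\left(\tfrac12-o(1)\right)N^{d/(d+1)}.\qedhere$$
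\end{proof}

The last step can also be checked by hand. If $\yy_t$ is the point with index
$t+pt^2$, then
$$\|\yy_s-\yy_t\|\equiv\|\ee\|\,(s-t)^2\bigl(1+2p(s+t)\bigr)\pmod{p^2}.$$
For $0\leq t<s\leq(p-1)/2$, the residue of the distance modulo $p$ determines
$s-t$. Its residue modulo $p^2$ then determines $s+t$.

The construction remains useful when $d$ grows with $N$. Apply Proposition
\ref{squareladder} in dimension $\lceil\log_2N\rceil$ with $K=2$. Here
$\|\ee\|<2N^2$, so for large $N$ one of the three largest primes not exceeding
$N/2$ is admissible. Hence $g_d(N)\geq(1/4-o(1))N$ whenever $d\geq\log_2N$. This
is within a factor $O(\sqrt d)$ of \eqref{trivial}.

\section{Application to isosceles triangles}\label{isosceles}

To avoid isosceles triangles we may allow bisectors to repeat, provided that none
of them passes through a point of the set. This lets us keep far more of the
ladder.

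\subsection*{Incidences between points and bisectors}

For a separated ladder $X=(\xx_s)_{s\in S}$ modulo $m$, define
$$\Delta(X):=\{(s,t,u)\in S^3:s\neq t,\ \|\xx_u-\xx_s\|\equiv\|\xx_u-\xx_t\|\pmod m\}.$$
As in \cite{HLR}, we regard $|\Delta(X)|$ as the number of incidences between the
points and the multiset of their bisectors. The bisector with label $b$ has
multiplicity
$$w(b):=|\{(s,t)\in S^2:s\neq t,\ s+t=b\}|,$$
and so Lemma \ref{bisectors} yields the exact formula
\begin{equation}\label{incidences}
|\Delta(X)|=\sum_{u\in S}w(2u).
\end{equation}

The right-hand side counts the non-trivial three-term arithmetic progressions in
$S$. We make it vanish by means of the following theorem of Behrend
\cite{Behrend}.

\begin{lemma}\label{behrend}
There is an absolute constant $C_0$ such that, for every integer $M\geq2$, some
subset of $[M]$ with at least $M\exp(-C_0\sqrt{\log M})$ elements contains no
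solution of $s+t=2u$ with $s\neq t$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main2}]
Suppose first that $d$ is odd, so that $2-1/\lceil d/2\rceil=2d/(d+1)$. By
Bertrand's postulate there is a prime $q$ with
$$\tfrac12N^{2d/(d+1)}<q\leq N^{2d/(d+1)}.$$
Since $d\geq3$ and $N\geq4$, we have $q>\frac12N^{3/2}\geq N$. Thus $q$ is odd,
and reduction modulo $q$ identifies $[N]^d$ with a set $P\subset\F_q^d$ of size
$N^d\geq q^{(d+1)/2}$.

Take the set given by Lemma \ref{behrend} with $M=(q+1)/2$, and let $S$ be its
image in $\F_q$. A sum of two elements of $[M]$ is less than $q$, so $S$ has no
solution of $s+t=2u$ with $s\neq t$ in $\F_q$. Theorem \ref{ladderthm} provides a
ladder $X$ in $P$, indexed by a subset $S'\subset S$ with $|S'|\geq|S|/3$. By
\eqref{incidences}, applied to $S'$, the set $\Delta(X)$ is empty.

An isosceles triangle in the grid remains isosceles modulo $q$, so the
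corresponding points of $[N]^d$ span no such triangle. Using $q\leq N^2$, we
conclude that
$$h_d(N)\geq\frac q6\exp\left(-C_0\sqrt{\log q}\right)
\geq N^{2d/(d+1)}\exp\left(-C\sqrt{\log N}\right)$$
for an absolute constant $C$.

If $d\geq4$ is even, then $h_d(N)\geq h_{d-1}(N)$ and
$\lceil d/2\rceil=\lceil(d-1)/2\rceil$. The result follows from the odd case.
\end{proof}

Proposition \ref{squareladder} does not remove the loss in even dimensions in
Theorem \ref{main2}, because a separated ladder modulo $p^2$ has at most $p$
points. That restriction was harmless in Theorem \ref{main1}, where a Sidon set
modulo $p^2$ has at most $p$ elements in any case.

\appendix

\section{Facts from modular geometry}\label{appA}

\begin{proof}[Proof of Lemma \ref{bisectors}]
Modulo $m$, we have
$$\|\xx_u-\xx_s\|-\|\xx_u-\xx_t\|=\lambda\bigl((u-s)^2-(u-t)^2\bigr)
=\lambda(t-s)(2u-s-t).$$
Since the ladder is separated, $\lambda(t-s)$ is a unit. The left-hand side
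therefore vanishes exactly when $2u=s+t$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{converse}]
The hypothesis gives $(s-t)^2=(u-v)^2$ in $\Z/m\Z$, that is,
$$(s-t+u-v)(s-t-u+v)=0.$$
The two factors add up to $2(s-t)$, which is not divisible by $p$. So one of them
is a unit, and the other is zero. Thus $s+u=t+v$ or $s+v=t+u$, which is the first
assertion.

Suppose that every element of $Q(S)$ is trivial. As $s\neq t$, the first equation
forces $(s,u)=(v,t)$, and the second forces $(s,v)=(u,t)$. In either case
$\{u,v\}=\{s,t\}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{sidon}]
For (1), the element $t+pt^2$ is congruent to $t$ modulo $p$. Hence $S$ is
separated and has the stated size. Suppose that
$$(t_1+t_3)+p(t_1^2+t_3^2)\equiv(t_2+t_4)+p(t_2^2+t_4^2)\pmod{p^2},$$
where $0\leq t_i\leq(p-1)/2$. The sums $t_1+t_3$ and $t_2+t_4$ lie in $[p]$ and
are congruent modulo $p$, so they are equal. It follows that
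$t_1^2+t_3^2\equiv t_2^2+t_4^2\pmod p$, and hence that
$t_1t_3\equiv t_2t_4\pmod p$. Thus $(X-t_1)(X-t_3)=(X-t_2)(X-t_4)$ in $\F_p[X]$,
and the quadruple is trivial.

For (2), a single point suffices when $q<32$. Otherwise, Bertrand's postulate
gives an odd prime $p$ with $\frac12\sqrt{q/2}<p\leq\sqrt{q/2}$. Represent the
set in (1) by integers in $[p^2]$, and reduce these modulo $q$. A sum of two of
the integers is less than $q$. So if two such sums agree modulo $q$, then they
are equal, and in particular they agree modulo $p^2$. The claim now follows from
(1).
\end{proof}

\begin{proof}[Proof of Lemma \ref{witt}]
A non-degenerate quadratic form in at least three variables over $\F_q$ has a
non-zero isotropic vector, and hence has a hyperbolic plane as an orthogonal
summand. Splitting off $k$ such planes, and taking a non-zero isotropic vector in
each, gives a basis of a totally isotropic subspace of dimension $k$.

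If $V$ is any such subspace, then $V^\perp$ has dimension $k+1$. A totally
isotropic subspace is contained in its orthogonal complement, so its dimension is
at most $d/2<k+1$. Hence $V^\perp$ contains a vector $\ee$ with $\|\ee\|\neq0$.

The last assertion is a case of Witt's extension theorem, which states that an
isometry between two subspaces of a non-degenerate quadratic space, in
characteristic other than $2$, extends to the whole space \cite{Lam}.
\end{proof}

\section{Eigenvalues of the zero distance graph}\label{appB}

\begin{proof}[Proof of Lemma \ref{eigenvalues}]
Let $\psi(a)=e^{2\pi ia/q}$, let $\chi$ be the quadratic character of $\F_q$, and
let $G=\sum_{a}\psi(a^2)$. Recall that $|G|=q^{1/2}$. The characters
$\xx\mapsto\psi(\xi\cdot\xx)$, for $\xi\in\F_q^d$, form an orthogonal basis of
eigenvectors of $A$. The corresponding eigenvalues are
$$\theta_\xi=\sum_{\|\xx\|=0}\psi(\xi\cdot\xx)
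=\frac1q\sum_{t\in\F_q}\sum_{\xx\in\F_q^d}\psi(t\|\xx\|+\xi\cdot\xx).$$
The term $t=0$ contributes $q^{d-1}$ if $\xi=0$, and nothing otherwise. For
$t\neq0$, completing the square gives
$$\sum_{a\in\F_q}\psi(ta^2+ba)=\chi(t)\,G\,\psi\left(-\frac{b^2}{4t}\right).$$
Since $d$ is odd, we have $\chi(t)^d=\chi(t)$, and so the terms with $t\neq0$
contribute
$$\frac{G^d}{q}\sum_{t\neq0}\chi(t)\,\psi\left(-\frac{\|\xi\|}{4t}\right).$$
After the substitution $t\mapsto1/t$, the last sum is a quadratic Gauss sum. It
vanishes if $\|\xi\|=0$, and has absolute value $q^{1/2}$ otherwise.

Therefore $\theta_0=q^{d-1}=q^{2k}$. This is both the number of isotropic vectors
and the common row sum of $A$. For $\xi\neq0$ we obtain
$|\theta_\xi|\leq q^{d/2-1+1/2}=q^k$, as claimed.
\end{proof}

\end{document}
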